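\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ka}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\title{Pointless Calabi--Yau varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective geometrically integral variety of dimension $d$ over $\F_q$ with nef anticanonical class. A conjecture of Bernasconi and Filipazzi predicts that $X$ has a rational point if $q \geqslant q_d$, where $q_d$ depends only on $d$. The optimal value for surfaces is known to be $q_2 = 13$. For every $d \geqslant 3$ and every odd $q < 2^{d+1}$ we construct a simply connected Calabi--Yau variety of dimension $d$ over $\F_q$ without rational points. Hence the bound for surfaces fails for threefolds, and $q_d$ grows at least exponentially with $d$.
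\end{abstract}

\maketitle

\section{Introduction}

A \textit{Calabi--Yau variety} of dimension $d$ is a smooth projective geometrically integral variety $X$ with $\omega_X \cong \OO_X$ and $H^i(X, \OO_X) = 0$ for $0 < i < d$. We call $X$ \textit{simply connected} if its geometric \'etale fundamental group is trivial. A variety over a field $\ka$ is \textit{pointless} if it has no $\ka$-points.

Over a finite field a curve of genus one is never pointless, and neither is a Fano variety~\cite{Es03}. Calabi--Yau varieties can be pointless. For a prime $p \geqslant 5$ the Fermat hypersurface of degree $p - 1$ in $\PP^{p-2}_{\F_p}$ is an example of dimension $p - 3$. It is expected that in a fixed dimension this happens only over finitely many finite fields. More precisely, F.\,Bernasconi and S.\,Filipazzi \cite{BF25}, extending a conjecture of \cite{PZ19}, conjectured that for every $d$ there is a number $q_d$ with the following property (see also \cite[Conjecture~1.1]{BT26}): \textit{if $q \geqslant q_d$, then every smooth projective geometrically integral variety $X$ of dimension $d$ over $\F_q$ with nef $-K_X$ has an $\F_q$-point}. From now on $q_d$ denotes the least prime power with this property, and $q_d = \infty$ if there is none.

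One has $q_1 = 2$. It was recently proved in \cite[Theorem 1]{AEKS26} and \cite[Theorems 1.2 and~1.3]{BT26} that a pointless K3 surface over $\F_q$ exists if and only if $q \leqslant 11$. This gives $q_2 = 13$.

In dimension $3$ and characteristic greater than $5$, rational points are shown to exist in \cite{BF25} for $q > 19$ in two cases: when $-K_X$ is nef and $X$ has negative Kodaira dimension, and when $K_X$ is trivial and $b_1(X) \ne 0$. As explained in the introduction of \cite{AEKS26}, the condition $q > 19$ in these results can now be replaced by $q > 11$. So in both cases the bound is the same as for surfaces. Calabi--Yau threefolds are not covered by these results.

This leaves open whether $q_3 = 13$ and, more generally, how fast $q_d$ grows. The Fermat hypersurfaces give a lower bound for $q_d$ that is linear in $d$, and we do not know of any superlinear bound in the literature. We show that $q_3 \ne 13$, and that the conjecture cannot hold with any bound that is subexponential in $d$. Our results are the following.

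\begin{theorem}
\label{main}
Let $d \geqslant 3$, and let $q < 2^{d+1}$ be an odd prime power. Then there exists a pointless simply connected Calabi--Yau variety of dimension $d$ over $\F_q$. In particular,
$$
q_d \geqslant 2^{d+1}.
$$
\end{theorem}

Thus $q_3 \geqslant 16$ and $q_4 \geqslant 32$. The varieties are explicit. The next theorem gives a threefold over $\F_{13}$. It shows that for $q > 11$ the condition $b_1(X) \ne 0$ in the result quoted above cannot be dropped.

\begin{theorem}
\label{threefold}
Put $g = t_0^2 - 2t_1^2$. The hypersurface
$$
y_3^2 - 2\left(y_2^2 - 2\left(y_1^2 - 2g^2\right)^2\right)^2 = g \cdot \left(t_0^{13}t_1 - t_0t_1^{13}\right)
$$
in $\PP(1,1,2,4,8)$ over $\F_{13}$ is birational to a pointless simply connected Calabi--Yau threefold.
\end{theorem}

The construction lifts to characteristic zero, and it can be carried out for all the relevant primes at once.

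\begin{theorem}
\label{global}
For every $d \geqslant 3$ there exists a simply connected Calabi--Yau variety $X$ of dimension $d$ over $\Q$ such that, for every odd prime $p < 2^{d+1}$, the variety $X$ has good reduction at $p$ and $X(\Q_p) = \varnothing$.
\end{theorem}

Our varieties are fibred over $\PP^1$. The fibre over each rational point consists of two conjugate components with pointless intersection. The pointless elliptic K3 surfaces of \cite[Proposition 8.1]{AEKS26} have fibres of this kind. The task is to fit $q + 1$ such fibres into a smooth variety with trivial canonical class. For this we start from $\PP^1$ and repeat an operation that raises the dimension by one and doubles the number of available fibres.

Several ingredients of this operation are classical. On the level of equations it substitutes an anisotropic form into a norm form, as in the construction of normic forms in \cite{La52}. Adding a multiple of $t^q - t$ to an equation without solutions is a standard way to obtain pointless curves (see, for example, \cite{HLT05}). The degenerate fibres are singular versions of the unions of two varieties along an anticanonical divisor considered in \cite{Ty04}.

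The paper is organized as follows.

In Section 2 we define towers, which are rational varieties with a twisted pencil of anticanonical divisors, and we construct the doubling operation.

In Section 3 we associate with a tower and a binary form $b$ a double cover of the tower. We show that it is a simply connected Calabi--Yau variety if $b$ and one other form have no multiple roots.

In Section 4 we find such a form $b$ vanishing on $\PP^1(\F_q)$, and prove Theorems \ref{main}, \ref{threefold} and~\ref{global}.

In Section 5 we list some questions that remain open.

\begin{notation}
We fix a field $\ka$ of characteristic different from $2$ and a nonsquare $\eps \in \ka$. The coordinates on $\PP^1$ are $t_0, t_1$, and
$$
g = t_0^2 - \eps t_1^2.
$$

Let $Y$ be a variety with a smooth morphism to $\PP^1$. The pullback of $\OO(n)$ is denoted by $\OO_Y(n)$, and binary forms of degree $n$ are regarded as its sections. A \textit{critical point} of a section $F$ of $\OO_Y(n)$ is a geometric point at which the differential of $F$ along the fibres of $Y \to \PP^1$ vanishes. This makes sense because the transition functions of $\OO_Y(n)$ are constant on the fibres. A section \textit{vanishes doubly} at a geometric point if, in a local trivialization, it lies in the square of the maximal ideal.

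Effective divisors $E_1, \ldots, E_r$ on $Y$ are \textit{transversal} if for each nonempty set $I$ of indices the scheme $\bigcap_{i \in I} E_i$ is either empty, or smooth over $\PP^1$ of codimension $|I|$ in $Y$. These divisors are defined over $\ka$, but need not be connected.
\end{notation}

\section{Towers}

In this section we construct a tower of dimension $d$ and level $2^d$ for every $d \geqslant 1$.

\begin{definition}
\label{towerdef}
Let $n$ be a positive even integer. Let $W$ be a variety obtained from $\PP^1$ by a finite sequence of projectivizations of vector bundles of rank $2$ and blowups with centres smooth over $\PP^1$. Let
$$
\Phi \in H^0\left(W, \omega_W^{-1}\right), \qquad \Psi \in H^0\left(W, \omega_W^{-1}(-n)\right)
$$
be nonzero sections. We call $(W, \Phi, \Psi)$ a \textit{tower of level $n$ with constant $c \in \ka^*$} if the following conditions hold.
\begin{itemize}
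\item[(T1)] The sections $\Phi$ and $\Psi$ have no common zeros.
\item[(T2)] The section $\Phi$ does not vanish at any $\ka$-point of $W$.
\item[(T3)] One has $\Div \Psi = \sum m_i E_i$, where $m_i \geqslant 1$ and the divisors $E_i$ are transversal.
\item[(T4)] Consider the section $F = \Phi / \Psi$ of $\OO_W(n)$ over the open set $\{\Psi \ne 0\}$. At each critical point of $F$, either $F$ or $F - cg^{n/2}$ vanishes doubly.
\end{itemize}
\end{definition}

For example, $(\PP^1, g, 1)$ is a tower of level $2$ with constant $1$.

\begin{remark}
\label{rational}
The morphism $W \to \PP^1$ is smooth and projective. Projective bundles and blowups with smooth centres change neither the cohomology of the structure sheaf nor the geometric fundamental group. Hence $W$ and all geometric fibres $W_t$ are geometrically integral and simply connected, and their structure sheaves have no higher cohomology.
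\end{remark}

Let $(W, \Phi, \Psi)$ be a tower of level $n$ with constant $c$. Let $P \to W$ be the $\PP^1$-bundle that compactifies the total space of $\omega_W^{-1}$. It has a tautological line bundle $\xi$ and homogeneous fibre coordinates
$$
y \in H^0(P, \xi), \qquad z \in H^0(P, \xi \otimes \omega_W),
$$
where $\{z = 0\}$ is the section at infinity. Here and below we omit pullbacks from the notation. The relative anticanonical class is $\Div y + \Div z$, so that $\omega_P^{-1} \cong \xi^{2}$. Put
\begin{equation}
\label{sharp}
\begin{aligned}
\Phi^{\sharp} &= y^2 - \eps z^2 \Phi^2 \in H^0\left(P, \omega_P^{-1}\right), \\
\Psi^{\sharp} &= z^2 \Psi^2 \in H^0\left(P, \omega_P^{-1}(-2n)\right).
\end{aligned}
\end{equation}

\begin{lemma}
\label{bundle}
The triple $(P, \Phi^{\sharp}, \Psi^{\sharp})$ satisfies conditions \textup{(T2)}, \textup{(T3)} and \textup{(T4)} for level $2n$ and constant $-\eps c^2$. In a neighbourhood of $\{\Psi^{\sharp} = 0\}$, the divisor $\Div \Phi^{\sharp}$ and the divisors appearing in \textup{(T3)} are transversal.
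\end{lemma}

\begin{proof}
Suppose that $\Phi^{\sharp}$ vanishes at a $\ka$-point. Since $\eps$ is a nonsquare, we have $y = z\Phi = 0$ at this point. The sections $y$ and $z$ have no common zeros, so $\Phi$ vanishes at a $\ka$-point of $W$. This is impossible, which proves (T2).

The divisor of $\Psi^{\sharp}$ is a sum of multiples of the section $\{z = 0\}$ and of the preimages of the $E_i$. These divisors are transversal, which proves (T3). The divisor $D = \Div \Phi^{\sharp}$ does not meet $\{z = 0\}$. By (T1) the set $\{\Phi \ne 0\} \subset W$ contains all the $E_i$, and over this set $D$ is an \'etale double cover of $W$. This gives the last assertion of the lemma.

The set $\{\Psi^{\sharp} \ne 0\}$ is the total space of $\OO_W(n)$ over $\{\Psi \ne 0\}$, with fibre coordinate $v = y/(z\Psi)$. On this set
\begin{equation}
\label{affine}
F^{\sharp} = \Phi^{\sharp} / \Psi^{\sharp} = v^2 - \eps F^2.
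\end{equation}
At a critical point of $F^{\sharp}$ we have $v = 0$, and the image of this point in $W$ is either a zero or a critical point of $F$. If it is a zero of $F$, then $F^{\sharp}$ vanishes doubly. Otherwise $F - cg^{n/2}$ vanishes doubly by (T4), and hence so does $F^{\sharp} + \eps c^2 g^n$.
\end{proof}

Condition (T1) may fail for the triple \eqref{sharp}. We restore it by blowups in codimension two, each of which keeps the pencil anticanonical.

\begin{proposition}
\label{doubling}
There is a sequence of blowups $W' \to P$ with centres over $\{\Phi^{\sharp} = \Psi^{\sharp} = 0\}$, and a tower $(W', \Phi', \Psi')$ of level $2n$ with constant $-\eps c^2$, such that $\Phi'/\Psi' = \Phi^{\sharp}/\Psi^{\sharp}$ and $\Div \Phi'$ maps isomorphically onto $\Div \Phi^{\sharp}$.
\end{proposition}

\begin{proof}
Let $(Y, \varphi, \psi)$ be any triple with the properties listed in Lemma \ref{bundle}. Write $D = \Div \varphi$ and $\Div \psi = \sum m_j E_j$. Assume that $D$ meets some $E_i$. Then $Z = D \cap E_i$ is smooth over $\PP^1$ and has codimension $2$. Let $\beta \colon Y_1 \to Y$ be the blowup of $Z$, let $E$ be the exceptional divisor, and let $e$ be the canonical section of $\OO_{Y_1}(E)$. We have $\omega_{Y_1}^{-1} = \beta^*\omega_Y^{-1}(-E)$, and both $\varphi$ and $\psi$ vanish on $Z$. Therefore
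$$
\varphi_1 = \beta^*\varphi / e, \qquad \psi_1 = \beta^*\psi / e
$$
are regular sections of $\omega_{Y_1}^{-1}$ and $\omega_{Y_1}^{-1}(-2n)$. Their divisors are
$$
\Div \varphi_1 = \widetilde{D}, \qquad \Div \psi_1 = \sum_j m_j \widetilde{E}_j + (m_i - 1)E,
$$
where the tilde denotes the proper transform.

We check that $(Y_1, \varphi_1, \psi_1)$ again has the properties listed in Lemma \ref{bundle}. Since $Z$ is a Cartier divisor on $D$, the map $\widetilde{D} \to D$ is an isomorphism. This gives (T2). The blowup of the intersection of two members of a transversal collection turns it into a transversal collection, consisting of the proper transforms and the exceptional divisor. This gives (T3) and the transversality with $\widetilde{D}$.

Over $\{\psi \ne 0\}$ nothing has changed. So for (T4) it is enough to show that a point $x$ with $\psi_1(x) \ne 0$ and $\psi(\beta(x)) = 0$ is not critical. Such a point lies on $E$. Let $u_j$ be local equations of the divisors $E_j$ passing through $\beta(x)$. Up to a unit,
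$$
\psi_1 = (u_i/e) \cdot u_i^{m_i - 1} \prod_{j \ne i} u_j^{m_j}.
$$
Hence $m_i = 1$, no other $E_j$ passes through $\beta(x)$, and $u_i / e$ is a unit at $x$. Thus in local trivializations $\varphi$ and $\psi$ are part of a system of fibre coordinates at $\beta(x)$. The point $x$ lies in the chart of the blowup in which they are replaced by $\varphi/\psi$ and $\psi$. So $\varphi_1/\psi_1 = \varphi/\psi$ is a fibre coordinate near $x$, and $x$ is not critical.

Finally, identify $\widetilde{D}$ with $D$. Then $\Div (\psi_1|_{D}) = \Div (\psi|_D) - Z$. These are effective divisors on the smooth locus of $D$, so the step can be repeated only finitely many times. Starting from $(P, \Phi^{\sharp}, \Psi^{\sharp})$, we end with a triple that also satisfies (T1).
\end{proof}

Put $(W_1, \Phi_1, \Psi_1) = (\PP^1, g, 1)$, and define $(W_{d+1}, \Phi_{d+1}, \Psi_{d+1})$ by applying Proposition \ref{doubling} to $(W_d, \Phi_d, \Psi_d)$. Then $W_d$ has dimension $d$ and level $2^d$. Its constant $c_d$ is given by
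$$
c_1 = 1, \qquad c_{d+1} = -\eps c_d^2.
$$

\begin{lemma}
\label{fibres}
Let $W_{d,t}$ be a geometric fibre of $W_d \to \PP^1$. If $d \geqslant 2$, then each of $\Phi_d$ and $\Psi_d$ has a zero on $W_{d,t}$. If $d \geqslant 3$, then the zero locus of $\Phi_d$ on $W_{d,t}$ is connected.
\end{lemma}

\begin{proof}
Let $P \to W_{d-1}$ be the bundle used to construct $W_d$. The section $\{z = 0\}$ is not affected by the blowups, and $\Psi_d$ vanishes on it. The zero locus of $\Phi_d$ on $W_{d,t}$ is isomorphic to the union of the two sections $y = \pm\sqrt{\eps}\, z\Phi_{d-1}$ of $P$ over $W_{d-1,t}$. So it is nonempty. These two sections are connected, and they meet over the zeros of $\Phi_{d-1}$, which exist if $d \geqslant 3$.
\end{proof}

\section{Double covers of towers}

In this section we obtain Calabi--Yau varieties from the towers of Section 2.

Fix $d \geqslant 3$. Put $n = 2^d$ and $(W, \Phi, \Psi) = (W_d, \Phi_d, \Psi_d)$, and let $(P, \Phi^{\sharp}, \Psi^{\sharp})$ be given by \eqref{sharp}. For a binary form $b$ of degree $2n$ over $\ka$ we define
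\begin{equation}
\label{Xb}
X_b = \left\{\Phi^{\sharp} = b\,\Psi^{\sharp}\right\} \subset P.
\end{equation}
This divisor does not meet $\{z = 0\}$. In the coordinate $\eta = y/z$ on the total space of $\omega_W^{-1}$, it is the double cover $\pi \colon X_b \to W$ with equation
\begin{equation}
\label{cover}
\eta^2 = \eps \Phi^2 + b\,\Psi^2.
\end{equation}

\begin{remark}
\label{weighted}
Define $F_0 = g$ and $F_k = y_k^2 - \eps F_{k-1}^2$, where $y_k$ is a variable of weight $2^k$. Applying \eqref{affine} repeatedly, we see that $X_b$ is birational to the hypersurface $F_d = b(t_0, t_1)$ of degree $2^{d+1}$ in $\PP(1, 1, 2, 4, \ldots, 2^d)$.
\end{remark}

\begin{proposition}
\label{CY}
Assume that the forms $b$ and $b - c_{d+1}g^n$ are nonzero and have no multiple roots. Then $X_b$ is a simply connected Calabi--Yau variety of dimension $d$.
\end{proposition}

\begin{proof}
First we show that $X_b$ is smooth. By (T1) the right-hand side of \eqref{cover} has no zeros on $\{\Psi = 0\}$, so $\pi$ is \'etale over this set. The rest of $X_b$ lies in $\{\Psi^{\sharp} \ne 0\}$ and is given there by $F^{\sharp} = b$. At a singular point the section $F^{\sharp} - b$ vanishes doubly. As $b$ is constant along the fibres of $P \to \PP^1$, this point is critical for $F^{\sharp}$. By Lemma \ref{bundle}, either $b$ or $b - c_{d+1}g^n$ vanishes doubly at it. Since $P \to \PP^1$ is smooth, one of these forms has a multiple root, contrary to the assumption.

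The variety $X_b$ is an anticanonical divisor on $P$, so $\omega_{X_b} \cong \OO_{X_b}$ by adjunction. We have $\pi_*\OO_{X_b} = \OO_W \oplus \omega_W$. By Remark \ref{rational} and Serre duality, $H^0(X_b, \OO_{X_b}) = \ka$ and $H^i(X_b, \OO_{X_b}) = 0$ for $0 < i < d$. Hence $X_b$ is a Calabi--Yau variety.

To compute the fundamental group we pass to an algebraic closure of $\ka$. The morphism $X_b \to \PP^1$ is proper and flat. By Lemma \ref{fibres}, every fibre $W_t$ contains a zero of $\Psi$. So the double cover $X_{b,t} \to W_t$ is generically \'etale, and $X_{b,t}$ is reduced. Moreover,
$$
H^0(X_{b,t}, \OO) = H^0(W_t, \OO) \oplus H^0(W_t, \omega_{W_t})
$$
is one-dimensional, so $X_{b,t}$ is connected. For a proper flat morphism with geometrically reduced and connected fibres the sequence
$$
\pi_1(X_{b,t}) \longrightarrow \pi_1(X_b) \longrightarrow \pi_1(\PP^1) = 1
$$
is exact for every geometric point $t$ (see \cite[Expos\'e X, Corollaire 1.4]{SGA1}). Thus it suffices to find one simply connected fibre.

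Let $t$ be a root of $b$. Then $X_{b,t}$ is the union of the two copies $\eta = \pm\sqrt{\eps}\,\Phi$ of $W_t$. They are simply connected, and their intersection $\Delta$ is nonempty and connected by Lemma \ref{fibres}. A finite \'etale cover of $X_{b,t}$ splits into sheets over each copy. Each sheet over $\Delta$ lies in exactly one sheet over each copy. Hence the sheets are glued in pairs, and the cover is trivial.
\end{proof}

\begin{lemma}
\label{pointless}
Let $\ka = \F_q$. If $b$ vanishes at every point of $\PP^1(\F_q)$, then $X_b$ is pointless.
\end{lemma}

\begin{proof}
An $\F_q$-point of $X_b$ lies over a root of $b$. By \eqref{Xb} the section $\Phi^{\sharp}$ vanishes at this point. This contradicts Lemma \ref{bundle}.
\end{proof}

\section{Varieties over finite fields}

In this section we choose the form $b$ and prove the theorems stated in the introduction.

Let $\ka = \F_q$, where $q$ is odd. Put
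$$
T = t_0^q t_1 - t_0 t_1^q.
$$
The roots of $T$ are simple, and they are exactly the points of $\PP^1(\F_q)$. Fix $n = 2^d \geqslant 8$ and $c \in \F_q^*$. We call a form $b$ of degree $2n$ over $\F_q$ \textit{admissible} if it is a nonzero multiple of $T$, and neither $b$ nor $b - cg^n$ has a multiple root. Note that if $T$ divides $b$, then $b - cg^n$ has no roots in $\PP^1(\F_q)$. In particular, it is nonzero.

We treat large and small $q$ separately.

\begin{lemma}
\label{largeq}
If $n < q < 2n$, then an admissible form exists.
\end{lemma}

\begin{proof}
If $q = 2n - 1$, put $b_0 = T$. Otherwise put $b_0 = Tgr$, where $r$ has even degree $2n - q - 3$ and is either $1$ or an irreducible form not proportional to $g$. In all cases $b_0$ has degree $2n$ and no multiple roots. We show that $\lambda b_0$ is admissible for some $\lambda \in \F_q^*$.

Consider the form
$$
J = \frac{\partial b_0}{\partial t_0} \frac{\partial g}{\partial t_1} - \frac{\partial b_0}{\partial t_1} \frac{\partial g}{\partial t_0}
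$$
of degree $2n$. Let $\alpha \in \F_q^2$ be a nonzero vector. It defines a simple root of $b_0$, so the differential of $b_0$ at $\alpha$ is nonzero and annihilates $\alpha$. The differential of $g$ at $\alpha$ takes the value $2g(\alpha) \ne 0$ on $\alpha$. Hence $J(\alpha) \ne 0$. Thus $J$ is nonzero and has no linear factors, so it vanishes at no more than $n$ closed points. If $g$ divides $b_0$, then one of these points is $\{g = 0\}$.

Suppose that $\lambda b_0 - cg^n$ has a multiple root $\alpha$. Then $g(\alpha) \ne 0$, since otherwise $\alpha$ would be a multiple root of $b_0$. The differentials of $b_0$ and $g$ at $\alpha$ are proportional, so $J(\alpha) = 0$. The element $\lambda = cg(\alpha)^n / b_0(\alpha)$ of $\F_q$ is determined by the closed point corresponding to $\alpha$.

Therefore at most $n$ values of $\lambda$ are excluded if $q = 2n - 1$, and at most $n - 1$ values are excluded otherwise. In both cases this is less than $q - 1$.
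\end{proof}

For small $q$ we use an elementary case of the closed point sieve of \cite{Po04}.

\begin{lemma}
\label{smallq}
If $q < n$, then an admissible form exists.
\end{lemma}

\begin{proof}
Put $m = 2n - q - 1$, so that $m \geqslant n > q$. Let $b = Tr$, where $r$ runs over all $q^{m+1}$ forms of degree $m$. The restriction map from such forms to a finite subscheme of $\PP^1$ is surjective if the subscheme has length at most $m + 1$, and injective otherwise. In particular, the proportion of forms $r$ without roots in $\PP^1(\F_q)$ is
$$
\left(1 - \frac{1}{q}\right)^{q+1} \geqslant \frac{16}{81}.
$$
For such $r$, neither $b$ nor $b - cg^n$ has a multiple root in $\PP^1(\F_q)$.

Let $x$ be a closed point of degree $e \geqslant 2$. There are at most $q^e/e$ such points. The form $T$ does not vanish at $x$. So the condition that $b$ has a multiple root at $x$ prescribes the restriction of $r$ to the subscheme $2x$, and the same is true for $b - cg^n$. Hence the points with $2e \leqslant m + 1$ exclude a proportion of at most
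$$
\sum_{e \geqslant 2} \frac{q^e}{e} \cdot \frac{2}{q^{2e}} \leqslant \frac{1}{9} + \frac{2}{3} \sum_{e \geqslant 3} \frac{1}{3^e} = \frac{4}{27}
$$
of all forms $r$.

Now let $2e > m + 1$, so that $e \geqslant 5$. Then $b$ has a multiple root at $x$ only for $r = 0$, which is already excluded. The nonzero form $b - cg^n$ has a multiple root at $x$ for at most one $r$, and only if $e \leqslant n$. These points exclude a proportion of at most
$$
\frac{1}{q^{m+1}} \sum_{e \leqslant n} \frac{q^e}{5} \leqslant \frac{1}{5(q-1)q^{m-n}} \leqslant \frac{1}{30}.
$$
The last inequality holds because either $m > n$, or $m = n$ and $q = n - 1 \geqslant 7$.

Since $\frac{4}{27} + \frac{1}{30} < \frac{16}{81}$, some $r$ gives an admissible form.
\end{proof}

We are now ready to prove the three theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Put $n = 2^d$ and $c = c_{d+1}$. Since $q$ is odd, we have $q \ne n$. By Lemma \ref{largeq} or Lemma \ref{smallq} there is an admissible form $b$. The variety $X_b$ is a simply connected Calabi--Yau variety by Proposition \ref{CY}, and it is pointless by Lemma~\ref{pointless}.

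By Bertrand's postulate the largest prime power less than $2^{d+1}$ is greater than $2^d$, so it is odd. Hence $q_d$ exceeds it, and $q_d \geqslant 2^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threefold}]
Take $q = 13$, $\eps = 2$, $d = 3$ and $b = gT$. Then $c_4 = -\eps^7 = 2$. By Remark \ref{weighted}, Proposition \ref{CY} and Lemma \ref{pointless}, it is enough to check that
$$
b - c_4g^8 = g\left(T - 2g^7\right)
$$
has no multiple roots. The two factors are coprime. Put $u = t_0 + \sqrt{2}\,t_1$ and $w = t_0 - \sqrt{2}\,t_1$. Then $g = uw$ and $u^{14} - w^{14} = 2\sqrt{2}\,T$, so
$$
2\sqrt{2}\left(T - 2g^7\right) = u^{14} - 4\sqrt{2}\,u^7w^7 - w^{14}.
$$
The polynomial $s^2 - 4\sqrt{2}\,s - 1$ has discriminant $36 \ne 0$. Its two roots are therefore distinct and nonzero, and each of them has seven distinct seventh roots. So $T - 2g^7$ has $14$ distinct roots.
\end{proof}

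\begin{proof}[Proof of Theorem \ref{global}]
Let $S$ be the set of odd primes less than $2^{d+1}$. Let $R \subset \Q$ be the ring of fractions whose denominators have no prime factors in $S$. Choose $\eps \in \Z$ that is a nonsquare modulo each $p \in S$.

The bundles and blowups of Section 2 can be formed over $R$, with $\PP^1_R$ in place of $\PP^1$, since the smoothness and transversality statements use only that $2\eps$ is invertible. We obtain a smooth projective $R$-scheme $\mathcal{P}$ with sections $\Phi^{\sharp}$ and $\Psi^{\sharp}$. Its fibres over $\Q$ and over the fields $\F_p$, $p \in S$, are triples of the kind used in Section 3.

By Lemmas \ref{largeq} and \ref{smallq} and the Chinese remainder theorem, there is a form $b$ over $\Z$ whose reduction modulo each $p \in S$ is admissible for $c = c_{d+1}$. Then $b$ and $b - c_{d+1}g^n$ have no multiple roots over $\Q$ either. Let $\mathcal{X} \subset \mathcal{P}$ be given by \eqref{Xb}. By Proposition \ref{CY} every fibre of $\mathcal{X}$ is a smooth divisor in the corresponding fibre of $\mathcal{P}$, so $\mathcal{X}$ is smooth and projective over $R$. Its generic fibre $X$ is a simply connected Calabi--Yau variety. For $p \in S$, a $\Q_p$-point of $X$ would reduce to an $\F_p$-point of $\mathcal{X}$, and there are none by Lemma \ref{pointless}.
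\end{proof}

\section{Open questions}

In this section we collect three questions that our method does not answer.

Theorem \ref{main} is a lower bound, and it neither proves nor disproves the finiteness of $q_d$ for $d \geqslant 3$. We do not know whether $q_d \leqslant C^d$ for some constant $C$. The bound $2^{d+1}$ need not be sharp, since $q_2 = 13 > 8$.

In dimension $3$ the form $b$ has degree $16$, so the construction does not reach any field larger than $\F_{13}$. It would be interesting to know whether there is a pointless Calabi--Yau threefold over $\F_q$ for some $q \geqslant 16$.

Finally, we have assumed that $q$ is odd. In characteristic $2$ one can replace $v^2 - \eps F^2$ in \eqref{affine} by a norm form $v^2 + vF + \eps F^2$. But then a point at which $F$ vanishes doubly gives a critical point for every value of $v$, and condition (T4) fails. We do not know whether pointless Calabi--Yau varieties of dimension $O(r)$ exist over $\F_{2^r}$.

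\begin{thebibliography}{AEKS26}

\bibitem[AEKS26]{AEKS26}
A.\,Auel, P.\,Engel, K.\,S.\,Kedlaya, S.\,Shaikh,
\textit{Pointless K3 surfaces over finite fields},
preprint, arXiv:2611.08356.

\bibitem[BF25]{BF25}
F.\,Bernasconi, S.\,Filipazzi,
\textit{Rational points on $3$-folds with nef anti-canonical class over finite fields}, 2025.

\bibitem[BT26]{BT26}
S.\,Brandhorst, Y.\,Takada,
\textit{Pointless K3 surfaces over finite fields},
preprint, arXiv:2611.06366.

\bibitem[Es03]{Es03}
H.\,Esnault,
\textit{Varieties over a finite field with trivial Chow group of $0$-cycles have a rational point},
Invent. Math. \textbf{151} (2003), 187--191.

\bibitem[HLT05]{HLT05}
E.\,W.\,Howe, K.\,E.\,Lauter, J.\,Top,
\textit{Pointless curves of genus three and four},
in: Arithmetic, geometry and coding theory (AGCT 2003), S\'emin. Congr. \textbf{11}, Soc. Math. France, 2005, 125--141.

\bibitem[La52]{La52}
S.\,Lang,
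\textit{On quasi algebraic closure},
Ann. of Math. (2) \textbf{55} (1952), 373--390.

\bibitem[PZ19]{PZ19}
Zs.\,Patakfalvi, M.\,Zdanowicz,
\textit{On the Beauville--Bogomolov decomposition in characteristic $p \geq 0$},
preprint, 2019.

\bibitem[Po04]{Po04}
B.\,Poonen,
\textit{Bertini theorems over finite fields},
Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem[SGA1]{SGA1}
A.\,Grothendieck,
\textit{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Ty04]{Ty04}
A.\,N.\,Tyurin,
\textit{Fano versus Calabi--Yau},
in: The Fano Conference, Univ. Torino, 2004, 701--734.

\end{thebibliography}

\end{document}
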